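\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\filt}{\mathscr{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}

\title[Convergence of interval splitting with choice]{A short proof of convergence for interval splitting with choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $\Psi$-process of Maillard and Paquette, a circle is cut repeatedly, the next interval to be cut being selected through a random quantile of the size-biased distribution of lengths. We give a short proof of their theorem that the empirical distribution of the rescaled lengths has a deterministic almost sure limit. The limit is constructed by a monotone iteration. Convergence then follows from a one-step estimate on a smoothed distance to the limit and the law of large numbers for a real martingale with bounded increments.

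The argument needs neither continuity of $\Psi$ nor a polynomial lower bound on $1-\Psi$, only the necessary condition that $\Psi(u)<1$ for $u<1$. For Lipschitz $\Psi$ it also gives a polynomial rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Cut a circle of circumference one at finitely many points, and go on cutting it by the following rule. Propose $k$ independent uniform points, and cut at one that lies in the longest of the intervals they hit. This is the \emph{max-$k$ process}; preferring the shortest interval gives the \emph{min-$k$ process}. Maillard and Paquette \cite{MP16} placed these rules in a general family and proved a law of large numbers for the lengths of the resulting intervals. The purpose of this article is to prove that law by elementary means.

\subsection*{Main result}

We index time by the number of intervals, so that the process starts at a time $n_0\ge1$. (Time $n$ in \cite{MP16} is our time $n+n_0$.) Let $I_1^{(n)},\dots,I_n^{(n)}$ be the lengths at time $n\ge n_0$, and put
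\[
A_n(x)=\sum_{i=1}^n I_i^{(n)}\one{I_i^{(n)}\le x},\qquad A_n^{-1}(u)=\inf\{x:A_n(x)\ge u\}.
\]
Let $\Psi$ be the distribution function of a random variable $U$ in $(0,1]$. Let $V$ be uniform on $(0,1)$ and independent of $U$, and let $(U_n,V_n)_{n\ge n_0}$ be independent copies of $(U,V)$. The \emph{$\Psi$-process} passes from time $n$ to time $n+1$ by cutting an interval of length $\ell_n=A_n^{-1}(U_n)$ into pieces of lengths $V_n\ell_n$ and $(1-V_n)\ell_n$. The choices $\Psi(u)=u^k$ and $\Psi(u)=1-(1-u)^k$ give the two examples above. The objects of interest are
\[
\mu_n=\frac1n\sum_{i=1}^n\delta_{nI_i^{(n)}}\qquad\text{and}\qquad D_n(x)=A_n(x/n)=\int_{(0,x]}y\,\mu_n(dy).
\]

\begin{theorem}\label{thm:main}
Suppose that $\Psi(u)<1$ for all $u<1$. There exists an absolutely continuous probability measure $\mu^\Psi$ on $(0,\infty)$, of mean $1$, such that for every initial configuration, almost surely,
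\[
D_n(x)\to F^\Psi(x):=\int_0^x y\,\mu^\Psi(dy)\quad\text{for all }x\ge0,
\qquad \mu_n\to\mu^\Psi\quad\text{weakly.}
\]
If $\Psi$ is continuous, then $F^\Psi$ is the only continuously differentiable distribution function on $[0,\infty)$ with $F(0)=0$ and
\begin{equation}\label{eq:ode}
F'(x)=x\int_x^\infty\frac1z\,d\Psi(F(z)),\qquad x>0,
\end{equation}
and it is the function denoted by $F^\Psi$ in \cite[Lemma~3.5]{MP16}.
\end{theorem}

This contains \cite[Theorem~1.1]{MP16}, where $\Psi$ is required to be continuous with $1-\Psi(u)\ge c(1-u)^\kappa$. Whether these two requirements can be relaxed is left open there. As noted in \cite{MP16,MP22}, the remaining hypothesis cannot be dropped: if $\Psi(u_0)=1$ for some $u_0<1$, a unique longest interval of length less than $1-u_0$ is never cut.

The proof is quantitative. For Lipschitz $\Psi$, and so for the max-$k$ and min-$k$ processes, it gives the rate $(\log n/n)^{1/3}$ in the norm defined below; see Proposition~\ref{prop:rate}.

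\subsection*{Methodology}

We take from \cite{MP16} its central discovery, namely that the norm
\[
\|h\|=\int_0^\infty x^{-2}|h(x)|\,dx
\]
is contracted by the mean dynamics. There, the contraction is applied only to solutions of a deterministic evolution equation, because the absolute value makes the norm sensitive to noise. The random process is tied to that equation by an infinite-dimensional version of the Kushner--Clark method \cite{KC78}. This calls for a Poisson embedding, continuity of the evolution operator, equicontinuity, an estimate on a function-valued martingale, and tightness. Tightness in turn rests on entropy bounds and on a comparison with Kakutani's process.

We avoid all of these steps by applying the contraction to the discrete process itself. Let $F$ be the candidate limit and $G_n(x)=F(nx)$. For a test function $s$, let $\bar s(\ell)$ be its average over $(0,\ell)$. One step of the process increases $\int x^{-2}s(x)A_n(x)\,dx$, on average, by the mean of $\bar s(A_n^{-1}(U))$. Up to a small error, $G_n$ obeys the same rule. Now let $s$ be the indicator of $\{G_n>A_n\}$. Between the two quantiles $A_n^{-1}(u)$ and $G_n^{-1}(u)$ it is constant, and its value there forces
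\[
\bar s(G_n^{-1}(u))\le\bar s(A_n^{-1}(u)).
\]
To first order, then, $\|(G_n-A_n)^+\|$ has no upward drift.

In this form the contraction survives, with a small loss, when the positive part is smoothed. After smoothing, the second-order terms add up to $O(\log n)$ along every trajectory, and the noise is a real martingale with bounded increments. This yields $\|A_n-G_n\|=o(n)$, which is to say $\|D_n-F\|\to0$. The argument needs $F$ in advance, and quantiles help here too: written for $F^{-1}$, equation \eqref{eq:ode} asks for a fixed point of an order-preserving map.

\subsection*{Discussion}

For $\Psi(u)=u$ the limit is exponential, a classical result \cite{Wei55}. For $U\equiv1$ one obtains Kakutani's process, in which the longest interval is always cut, and Theorem~\ref{thm:main} recovers Pyke's theorem \cite{Pyk80} that the limit is uniform on $[0,2]$. Liu \cite{Liu25} approaches Kakutani's process by applying Azuma's inequality to counts of intervals below a cutoff. That argument uses the fact that such intervals have not been cut again, which fails for general $\Psi$.

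For general $\Psi$ we know of no earlier proof other than that of \cite{MP16}. Junge \cite{Jun15} and Maillard and Paquette \cite{MP22} use the theorem as an input to prove equidistribution of the cut points, and \cite{MP22} records that rates of convergence are unknown in general.

Besides the norm and the contraction, equation \eqref{eq:ode}, the identities \eqref{eq:tonelli} and the computation of the mean increment of $A_n$ come from \cite{MP16}; we rederive what we use. Two other ingredients are standard in other settings. Rounding off an absolute value so as to expand it to second order is familiar from Yamada and Watanabe \cite{YW71}. For monotone iteration between a subsolution and a supersolution, see Amann \cite{Ama76}.

\subsection*{Open questions}

We do not expect the exponent $1/3$ to be sharp. Kakutani's process has Gaussian fluctuations of order $n^{-1/2}$ \cite{PvZ04}, and the question of a central limit theorem for general $\Psi$, raised in \cite{MP16}, is not addressed here.

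\subsection*{Overview of the article}

Section~\ref{sec:definitions} defines the candidate limits, which we call profiles, and Section~\ref{sec:existence} constructs one. Section~\ref{sec:increments} computes the effect of a single cut. The main estimate is proved in Section~\ref{sec:estimate}, and the theorem is deduced in Section~\ref{sec:proof}. Section~\ref{sec:rate}, on the rate, is not needed for the theorem.

\section{Definitions}\label{sec:definitions}

From now on, $\Psi(u)<1$ for all $u<1$. Let $\filt_n$ be generated by $(U_k,V_k)$, $n_0\le k<n$. For a distribution function $G$ and $u\in(0,1]$, we write $G^{-1}(u)=\inf\{x:G(x)\ge u\}$, with $\inf\emptyset=\infty$, so that
\begin{equation}\label{eq:inverse}
G(x)\ge u\iff x\ge G^{-1}(u).
\end{equation}
If $G(x)=\int_{(0,x]}y\,\nu(dy)$ for a finite measure $\nu$ on $(0,\infty)$, Tonelli's theorem gives
\begin{equation}\label{eq:tonelli}
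\nu((0,x])=\frac{G(x)}x+\int_0^x\frac{G(y)}{y^2}\,dy,\qquad \nu((0,\infty))=\|G\|.
\end{equation}
In particular $\|A_n\|=n$ and $\|D_n\|=1$. Note also that $\|h(\cdot/n)\|=\|h\|/n$ for any $h$.

\begin{definition}
A \emph{profile} is a distribution function $F$ on $[0,\infty)$ whose inverse $q=F^{-1}$ satisfies $0<q(U)<\infty$ almost surely, and such that
\begin{equation}\label{eq:profile}
F(x)=\int_0^x yf(y)\,dy,\qquad\text{where}\quad f(y)=\E\left[\frac{\one{q(U)\ge y}}{q(U)}\right].
\end{equation}
\end{definition}

The function $f$ is the density of $Vq(U)$, so \eqref{eq:profile} says that a newly created piece is distributed like a typical one. Every profile has the following properties.
\begin{itemize}
\item[(P1)] $f$ is a probability density of mean $F(\infty)=1$, and $\|F\|=1$ by \eqref{eq:tonelli}.
\item[(P2)] $f$ is nonincreasing, whence $x^2f(x)\le2F(x)\le2$.
\item[(P3)] $q:(0,1]\to(0,\infty]$ is continuous, and finite on $(0,1)$. Indeed, $F$ is continuous with $F(0)=0$, and it increases strictly as long as it is below $1$, since $f$ stays at zero once it vanishes.
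\end{itemize}

Beyond basic measure theory, we use only the Azuma--Hoeffding inequality \cite{Azu67}. It states that a martingale $(M_n)_{n\ge n_0}$ with $M_{n_0}=0$ and increments bounded by $2$ satisfies
\begin{equation}\label{eq:azuma}
\Pr(|M_n|\ge t)\le 2e^{-t^2/(8n)},\qquad t>0.
\end{equation}
By the Borel--Cantelli lemma, $M_n/n\to0$ almost surely.

\section{Existence of a profile}\label{sec:existence}

Let $p(u)=\Pr(U\ge u)$. Our hypothesis says that $p>0$ on $(0,1)$.

\begin{lemma}\label{lem:existence}
There is a profile whose inverse $q$ satisfies
\begin{equation}\label{eq:barriers}
u\le q(u)\le 4/p(u),\qquad u\in(0,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of nondecreasing functions $q:(0,1]\to(0,\infty]$ satisfying \eqref{eq:barriers}, with $4/0=\infty$. For $q\in\mathcal Q$ define
\[
g_q(v)=\E\left[\frac{\one{U\ge v}}{q(U)}\right],\qquad Tq(u)=\left(2\int_0^u\frac{dv}{g_q(v)}\right)^{1/2}.
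\]
If $U'$ is an independent copy of $U$, then \eqref{eq:barriers} and symmetry give
\[
\frac1v\ge g_q(v)\ge\frac14\,\E\big[p(U)\one{U\ge v}\big]=\frac14\,\Pr(U'\ge U\ge v)\ge\frac{p(v)^2}8.
\]
Hence $u^2\le Tq(u)^2\le16/p(u)^2$, and $T$ maps $\mathcal Q$ to itself. It also preserves the pointwise order. Started from the least element $u\mapsto u$ of $\mathcal Q$, the iterates of $T$ therefore increase to some $q\in\mathcal Q$. Dominated convergence in the definition of $g_q$ and monotone convergence in that of $T$ show that $Tq=q$.

Since $p(U)>0$ almost surely, we have $0<q(U)<\infty$ almost surely. The equation $q=Tq$ shows that $q$ is a continuous, strictly increasing bijection from $(0,1)$ onto $(0,q(1))$. Let $F$ be its inverse, with $F(0)=0$ and $F(x)=1$ for $x\ge q(1)$. This is a distribution function with $F^{-1}=q$. The function $f$ in \eqref{eq:profile} vanishes beyond $q(1)$ and satisfies $f(q(v))=g_q(v)$. Substituting $y=q(v)$, for which $y\,dy=dv/g_q(v)$, we find
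\[
\int_0^{q(u)}yf(y)\,dy=\int_0^u\frac{g_q(v)}{g_q(v)}\,dv=u=F(q(u)),\qquad u\in(0,1).
\]
Thus \eqref{eq:profile} holds.
\end{proof}

\section{Properties of the increments}\label{sec:increments}

In this section and the next, $F$ is an arbitrary profile. Put $G_n(x)=F(nx)$ and
\[
B_n=A_{n+1}-A_n,\qquad C_n=G_{n+1}-G_n.
\]
If the cut at time $n$ produces pieces of lengths $y$ and $z$, then
\begin{equation}\label{eq:B}
B_n(x)=y\one{y\le x<y+z}+z\one{z\le x<y+z},
\end{equation}
while \eqref{eq:profile} gives
\begin{equation}\label{eq:C}
C_n(x)=x^2\int_n^{n+1}tf(tx)\,dt.
\end{equation}
Both increments are nonnegative. As $\|A_n\|=\|G_n\|=n$, both have norm $1$. We need their first and second moments. For a Borel function $s:(0,\infty)\to[0,1]$, write
\[
\bar s(\ell)=\frac1\ell\int_0^\ell s(x)\,dx.
\]

\begin{lemma}\label{lem:first}
For any such $s$, which may depend on $\filt_n$,
\begin{align*}
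\E\big[\|sB_n\|\,\big|\,\filt_n\big]&=\int\bar s(A_n^{-1}(u))\,d\Psi(u),\\
\|sC_n\|&=\int_n^{n+1}\!\!\int\bar s(q(u)/t)\,d\Psi(u)\,dt.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:B}, the average of $B_n(x)$ over $V_n$ is $2\int_0^{x/\ell_n}v\ell_n\,dv=x^2/\ell_n$ for $x<\ell_n$, and zero otherwise. The average of $\|sB_n\|$ over $V_n$ is therefore $\bar s(\ell_n)$, and it remains to average over $U_n$. The second formula follows from \eqref{eq:C}, because $x\mapsto tf(tx)$ is the density of $Vq(U)/t$.
\end{proof}

\begin{lemma}\label{lem:second}
For every $n\ge n_0$,
\[
\sum_{k=n_0}^{n-1}\big(\|B_k^2\|+\|C_k^2\|\big)\le4(1+\log n).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:C} and (P2), $C_k\le2/k$, so that $\|C_k^2\|\le2/k$. If $y\le z$ are the lengths of the pieces cut at time $k$, then by \eqref{eq:B},
\[
\|B_k^2\|=y^2\Big(\frac1y-\frac1z\Big)+(y+z)^2\Big(\frac1z-\frac1{y+z}\Big)=2y.
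\]
Here $y=y_k$ is the distance from the new cut point to the nearest older one. The cut points with $y_k\ge\delta$ are thus at distance at least $\delta$ from each other, and there are at most $1/\delta$ of them. Hence the $j$-th largest of the $y_k$ is at most $1/j$. The whole sum is therefore at most $4\sum_{j=1}^n1/j$.
\end{proof}

\section{Bounds for the distance to a profile}\label{sec:estimate}

Fix $\ep\in(0,1)$. For $u\in(0,1]$ put $u_-=(1-\ep)u$ and $u_+=u_-+\ep$. Then $0<u_-\le u\le u_+\le1$, and $q(u_+)$ is finite whenever $q(u)$ is. Define
\[
\omega(\ep)=\E\left[1-\frac{q(U_-)}{q(U_+)}\right].
\]
By (P3) and bounded convergence, $\omega(\ep)\to0$ as $\ep\to0$. This section is devoted to the following estimate.

\begin{proposition}\label{prop:estimate}
There is a martingale $(M_n)_{n\ge n_0}$, depending on $\ep$, with $M_{n_0}=0$ and increments bounded by $2$, such that for all $n\ge n_0$,
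\[
\frac12\|D_n-F\|\le\|F\wedge\ep\|+\omega(\ep)+\ep+\frac{n_0+M_n}n+\frac{3(1+\log n)}{\ep n}.
\]
\end{proposition}

Let $\phi:\R\to[0,\infty)$ be the smoothed positive part given by $\phi(0)=0$ and $\phi'(r)=(r^+/\ep)\wedge1$. It satisfies
\begin{equation}\label{eq:phi}
(r-\ep)^+\le\phi(r)\le r^+,\qquad \phi(r+h)\le\phi(r)+\phi'(r)h+\frac{h^2}{2\ep}.
\end{equation}
We will follow the quantity $L_n$ defined by
\[
\Delta_n=G_n-(1-\ep)A_n,\qquad L_n=\|\phi(\Delta_n)\|,\qquad s_n=\phi'(\Delta_n).
\]
(The factor $1-\ep$ is what lets us work with $u_+\le1$.) The next lemma is our form of the contraction property of \cite[Proposition~3.4]{MP16}.

\begin{lemma}\label{lem:drift}
For every $u\in(0,1]$ with $q(u)<\infty$,
\[
\bar s_n(q(u)/n)-\bar s_n(A_n^{-1}(u))\le1-\frac{q(u_-)}{q(u_+)}.
\]
\end{lemma}

\begin{proof}
For $0<x<y$, the number $\bar s_n(y)$ is a convex combination of $\bar s_n(x)$, with weight $x/y$, and of the average of $s_n$ over $(x,y)$. Since $0\le s_n\le1$, this gives
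\begin{equation}\label{eq:osc}
|\bar s_n(y)-\bar s_n(x)|\le1-x/y.
\end{equation}
It also shows that $\bar s_n$ is nonincreasing on any interval where $s_n=0$, and nondecreasing on any interval where $s_n=1$.

Write $a=A_n^{-1}(u)$ and $b_\pm=q(u_\pm)/n$. By \eqref{eq:inverse}:
\begin{itemize}
\item if $a<x<b_-$, then $G_n(x)<u_-$ and $A_n(x)\ge u$, so $\Delta_n(x)<0$ and $s_n(x)=0$;
\item if $b_+<x<a$, then $G_n(x)\ge u_+$ and $A_n(x)<u$, so $\Delta_n(x)>\ep$ and $s_n(x)=1$.
\end{itemize}
Consequently the point $c$ of $[b_-,b_+]$ nearest to $a$ satisfies $\bar s_n(c)\le\bar s_n(a)$. As $q(u)/n$ lies in $[b_-,b_+]$ too, \eqref{eq:osc} gives $\bar s_n(q(u)/n)-\bar s_n(c)\le1-b_-/b_+$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
Note that $L_n\le\|G_n\|=n$. Apply \eqref{eq:phi} with $r=\Delta_k$ and $h=C_k-(1-\ep)B_k$, for which $h^2\le B_k^2+C_k^2$, and integrate against $x^{-2}dx$. The result is
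\begin{equation}\label{eq:step}
L_{k+1}-L_k\le\xi_k+\frac{\|B_k^2\|+\|C_k^2\|}{2\ep},\qquad \xi_k:=\|s_kC_k\|-(1-\ep)\|s_kB_k\|.
\end{equation}
We have $|\xi_k|\le1$, and by Lemma~\ref{lem:first},
\begin{align*}
\E[\xi_k\mid\filt_k]&=\int_k^{k+1}\!\!\int\Big(\bar s_k(q(u)/t)-(1-\ep)\bar s_k(A_k^{-1}(u))\Big)\,d\Psi(u)\,dt\\
&\le\frac1k+\ep+\omega(\ep).
\end{align*}
Indeed, replacing $t$ by $k$ costs at most $1/k$ by \eqref{eq:osc}, removing the factor $1-\ep$ costs at most $\ep$, and Lemma~\ref{lem:drift} bounds what remains. Let $M_n=\sum_{k=n_0}^{n-1}(\xi_k-\E[\xi_k\mid\filt_k])$. Summing \eqref{eq:step} and using Lemma~\ref{lem:second}, we obtain
\begin{equation}\label{eq:sum}
L_n\le n_0+M_n+n(\omega(\ep)+\ep)+\frac{3(1+\log n)}\ep.
\end{equation}

It remains to undo the smoothing. By \eqref{eq:phi} and the monotonicity of $\phi$,
\[
(F-D_n)^+\le F\wedge\ep+(F-D_n-\ep)^+\le F\wedge\ep+\phi\big(F-(1-\ep)D_n\big).
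\]
The last term is $\phi(\Delta_n(\cdot/n))$, which has norm $L_n/n$. The left-hand side has norm $\frac12\|D_n-F\|$, because $F$ and $D_n$ are nonnegative and both have norm $1$. Together with \eqref{eq:sum}, this proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $F$ be a profile; one exists by Lemma~\ref{lem:existence}. For each fixed $\ep$ we have $M_n/n\to0$ almost surely, so Proposition~\ref{prop:estimate} gives
\[
\limsup_{n\to\infty}\frac12\|D_n-F\|\le\|F\wedge\ep\|+\omega(\ep)+\ep\qquad\text{almost surely.}
\]
Let $\ep\to0$ along a sequence. Since $\|F\wedge\ep\|\to0$ by dominated convergence, we conclude that $\|D_n-F\|\to0$ almost surely.

On this event, $D_n\to F$ in $L^1$ on bounded intervals. For $0<h<x$, monotonicity gives
\[
\frac1h\int_{x-h}^xD_n(y)\,dy\le D_n(x)\le\frac1h\int_x^{x+h}D_n(y)\,dy.
\]
Letting $n\to\infty$ and then $h\to0$ shows that $D_n(x)\to F(x)$, as $F$ is continuous. Also $D_n(0)=F(0)=0$. By \eqref{eq:tonelli}, it follows that $\mu_n((0,x])\to\int_0^xf(y)\,dy$ for all $x>0$. In view of (P1), the first assertion holds with $\mu^\Psi(dy)=f(y)\,dy$ and $F^\Psi=F$. The definition of a profile does not involve the initial configuration. Moreover, every profile is the limit of $D_n$, so there is only one.

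Now suppose that $\Psi$ is continuous. Then $U<1$ almost surely. For any continuous distribution function $F$ with $F(0)=0$, the variable $q(U)=F^{-1}(U)$ thus lies in $(0,\infty)$, and by \eqref{eq:inverse} it has the continuous distribution function $\Psi\circ F$. Hence
\[
xf(x)=\E\left[\frac{x}{q(U)}\one{q(U)\ge x}\right]=x\int_x^\infty\frac1z\,d\Psi(F(z)).
\]
By bounded convergence, this is continuous in $x>0$ and tends to $0$ with $x$. So $F$ is a profile exactly when it is continuously differentiable and solves \eqref{eq:ode}.

Finally, the function of \cite[Lemma~3.5]{MP16} is defined as the common limit, as $t\to\infty$, of all tight families $(F_t)_{t\ge0}$ of distribution functions with $\|F_t\|\le1$ that solve
\[
F_t(x)=F_0(e^{-t}x)+\int_0^t(e^{r-t}x)^2\int_{e^{r-t}x}^\infty\frac1z\,d\Psi(F_r(z))\,dr.
\]
The constant family equal to our profile is one of these, by \eqref{eq:ode} and the substitution $y=e^{r-t}x$. The two functions therefore agree. \qed

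\section{Rate of convergence}\label{sec:rate}

Letting $\ep$ depend on $n$ in Proposition~\ref{prop:estimate} gives a rate.

\begin{proposition}\label{prop:rate}
If in addition $\Psi$ is Lipschitz, then almost surely
\[
\|D_n-F^\Psi\|=O\big((\log n/n)^{1/3}\big).
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the Lipschitz constant and write $F=F^\Psi$. We have
\[
f\le\E\big[1/q(U)\big]\le\Lambda\int_0^1\frac{du}{q(u)}=\Lambda\int_0^\infty\frac{dF(x)}x=\Lambda.
\]
Thus $F(x)\le\Lambda x^2/2$, and so $\|F\wedge\ep\|\le\sqrt{2\Lambda\ep}$.

Next we bound $\omega(\ep)$. By uniqueness of the profile, $q$ satisfies \eqref{eq:barriers}. Hence $q(U_-)<\ep$ implies $U<2\ep$, which has probability at most $2\Lambda\ep$. Likewise $q(U_+)>4/\ep$ implies $1-\Psi(U)<(1+\Lambda)\ep$, which has probability at most $(1+\Lambda)\ep$ since $\Psi(U)$ is uniform. Outside these two events, \eqref{eq:inverse} gives
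\[
1-\frac{q(U_-)}{q(U_+)}\le\int_{q(U_-)}^{q(U_+)}\frac{dx}x\le\int_\ep^{4/\ep}\one{|U-F(x)|\le\ep}\,\frac{dx}x.
\]
Taking expectations, $\omega(\ep)\le(1+3\Lambda)\ep+2\Lambda\ep\log(4/\ep^2)=O(\sqrt\ep)$.

For each large $n$, apply Proposition~\ref{prop:estimate} with $\ep=(\log n/n)^{2/3}$. By \eqref{eq:azuma}, the corresponding martingale satisfies $\Pr(|M_n|\ge4\sqrt{n\log n})\le2n^{-2}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{thebibliography}{Ama76}

\bibitem[Ama76]{Ama76}
H.~Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. \textbf{18} (1976), 620--709.

\bibitem[Azu67]{Azu67}
K.~Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. \textbf{19} (1967), 357--367.

\bibitem[Jun15]{Jun15}
M.~Junge, \emph{Choices, intervals and equidistribution}, Electron. J. Probab. \textbf{20} (2015), no.~97, 1--18.

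\bibitem[KC78]{KC78}
H.~J. Kushner and D.~S. Clark, \emph{Stochastic approximation methods for constrained and unconstrained systems}, Springer, New York, 1978.

\bibitem[Liu25]{Liu25}
C.~Liu, \emph{A simpler proof of Kakutani's conjecture on random subdivision and its generalizations}, preprint, arXiv:2508.12154.

\bibitem[MP16]{MP16}
P.~Maillard and E.~Paquette, \emph{Choices and intervals}, Israel J. Math. \textbf{212} (2016), 337--384; arXiv:1402.3931.

\bibitem[MP22]{MP22}
P.~Maillard and E.~Paquette, \emph{Interval fragmentations with choice: equidistribution and the evolution of tagged fragments}, Ann. Appl. Probab. \textbf{32} (2022), 3537--3571.

\bibitem[Pyk80]{Pyk80}
R.~Pyke, \emph{The asymptotic behavior of spacings under Kakutani's model for interval subdivision}, Ann. Probab. \textbf{8} (1980), 157--163.

\bibitem[PvZ04]{PvZ04}
R.~Pyke and W.~R. van Zwet, \emph{Weak convergence results for the Kakutani interval splitting procedure}, Ann. Probab. \textbf{32} (2004), 380--423.

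\bibitem[Wei55]{Wei55}
L.~Weiss, \emph{The stochastic convergence of a function of sample successive differences}, Ann. Math. Statist. \textbf{26} (1955), 532--536.

\bibitem[YW71]{YW71}
T.~Yamada and S.~Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. \textbf{11} (1971), 155--167.

\end{thebibliography}

\end{document}
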